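# A short proof of the seven-colour theorem for proper conflict-free colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez, Lintzmayer and Sambinelli proved that every graph with neither a $K_5$-minor nor a $Q_6$-minor, and hence every planar graph, has a proper conflict-free 7-colouring. We give a direct half-page proof, in which one breadth-first search replaces their recursive construction. In a separate section we show that the hypothesis on $Q_6$ can be dropped.

## 1. Introduction

Graphs are finite and simple. In a vertex colouring, a *witness* of a vertex $v$ is a neighbour whose colour appears on no other neighbour of $v$. A proper colouring is *conflict-free* if every non-isolated vertex has a witness.

A vertex set is *connected* if it induces a connected subgraph. Two disjoint sets are *adjacent* if an edge joins them. A set $X$ *dominates* $Z$ if every vertex of $Z$ has a neighbour in $X$. We write $\vee$ for the join and put
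$$Q_6=K_3\vee\overline{K_3}=K_2\vee K_{1,3}.$$

### Previous results

Fabrici, Lužar, Rindošová and Soták [6] proved that every planar graph has a proper conflict-free 8-colouring. They showed that six colours are sometimes needed, and conjectured that six suffice. The best upper bound is due to Jiménez, Lintzmayer and Sambinelli [7].

**Theorem 1** ([7]). *Every graph with neither a $K_5$-minor nor a $Q_6$-minor has a proper conflict-free colouring with at most seven colours.*

This covers planar graphs, because $Q_6$ contains $K_{3,3}$. For all $K_5$-minor-free graphs, the bound in [7] is eight.

The proof in [7] first builds an independent, coloured set of vertices called a selector. Following Abel et al. [1], it does so by iterated removal of distance-three sets. This takes a reduction lemma, an extension lemma, and an induction on $k$ over the classes excluding $K_{k+2}$ and $K_k\vee\overline{K_3}$ as minors. Sedlar and Škrekovski [9] use the same recursion for planar graphs. We know of no other proof of Theorem 1.

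### What is new

**A simpler proof of Theorem 1 (Section 2).** The proof has no induction and no auxiliary lemmas. It rests on two observations.

- The selected vertices need not be independent. It is enough that each has an unselected neighbour, and a single distance-three set guarantees this for all later choices.
- Once that set and its neighbours are removed, every breadth-first layer is already a disjoint union of paths. So all remaining selected vertices can be written down at once.

**A stronger theorem (Section 3).** To our knowledge, the following result is new.

**Theorem 2.** *Every $K_5$-minor-free graph has a proper conflict-free colouring with at most seven colours.*

The proof of Theorem 2 is longer, and the proof of Theorem 1 does not use it.

### Credit and dependencies

We keep three devices from [1] and [7]: a maximal distance-three set, the choice of every third vertex of a path, and the contraction of an edge to create a witness (see also [3]). The layering idea comes from the standard proof that an outerplanar graph splits into two induced linear forests [4, 11].

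Like [7], we rely on the Four Colour Theorem [2], in the following equivalent form due to Wagner [10]. It is the only result quoted in Section 2.

> **(4CT)** Every $K_5$-minor-free graph has a proper 4-colouring.

## 2. Proof of Theorem 1

We may assume that the graph $G$ is connected and has at least two vertices.

**Colour 1.** Choose a maximal nonempty set $D$ such that the closed neighbourhoods $N[d]$, $d\in D$, are pairwise disjoint and their union $X$ is connected. Give the vertices of $D$ colour 1. No vertex is at distance two from $X$, since it could be added to $D$. Thus $X$ dominates $R=G-X$. All neighbours of vertices of $D$ lie in $X\setminus D$, so

$$X\setminus D\ \text{ dominates both } D \text{ and } R. \tag{1}$$

**Colours 2 and 3.** Pick a root in each component of $R$. Let $L_i$ be the set of vertices at distance $i$, in $R$, from their root. We claim that every component $P$ of $G[L_i]$ is a path.

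For $i=0$, it is a single vertex. For $i\ge1$, let $Y$ be the part of $L_0\cup\dots\cup L_{i-1}$ in the same component of $R$ as $P$. The sets $X$ and $Y$ are connected and adjacent, and each dominates $P$. So $K_2\vee P$ is a minor of $G$. A cycle in $P$ would give a $K_5$-minor, and a vertex with three neighbours in $P$ would give a $Q_6$-minor. This proves the claim.

On each such path $p_1\dots p_n$, colour every third vertex, starting at $p_2$ if $3\mid n$ and at $p_1$ otherwise. Use colour 2 if $i$ is even and colour 3 if $i$ is odd.

Each vertex of a path now sees that path's colour exactly once in its closed neighbourhood, because its neighbours off the path lie in $X$ or in layers of the other parity. Each vertex of $X$ sees colour 1 exactly once in its closed neighbourhood. Hence the partial colouring is proper, and every uncoloured vertex has a witness.

**Colours 4 to 7.** By (1), each coloured vertex $s$ has an uncoloured neighbour $a(s)$. Contract every $s$ into $a(s)$. The result is a minor of $G$ whose vertices are the uncoloured vertices. By (4CT), colour it properly with $4,5,6,7$.

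This completes a proper colouring of $G$ and preserves the earlier witnesses. In the minor, $a(s)$ is adjacent to every other previously uncoloured neighbour of $s$. So $a(s)$ is a witness of $s$. ∎

## 3. Dropping the hypothesis on $Q_6$

If $Q_6$-minors are allowed, trees take the place of the paths above. We show that a branching vertex of such a tree lies in a cut of size three, across which colours can be permuted.

### 3.1. Clique cuts

We use the following standard fact.

> **(R)** Let $S$ be a clique of $H$, and let $K$ be a union of components of $H-S$. If $Z$ is connected and $Z\not\subseteq K$, then $Z\setminus K$ is connected. If two such sets are disjoint and adjacent, they remain adjacent when $K$ is deleted.

Indeed, any excursion of a path into $K$ can be replaced by an edge of $S$. If an edge joining the two sets has an end in $K$, then both sets meet $S$.

It follows that pasting $K_5$-minor-free graphs along a clique $S$ creates no $K_5$-minor. At most one component of $H-S$ could contain a whole branch set, and by (R) the other components could be deleted.

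Let $W$ be the Wagner graph, an 8-cycle with its four long diagonals. It is triangle-free and has 12 edges. Wagner's structure theorem ([10]; see [5, Theorem 7.3.4]) states:

> Every edge-maximal $K_5$-minor-free graph on at least four vertices can be built from plane triangulations and copies of $W$ by repeatedly pasting along edges and triangles.

We need this consequence.

> **(W)** Every graph $H$ built in this way is planar, or is $W$, or has a clique $S$ with $|S|\in\{2,3\}$ such that $H-S$ has at least $|S|$ components.

To prove (W), use induction on the construction. Let $H$ be obtained by pasting two smaller graphs $H_1,H_2$ along $S$. If $|S|=2$, then $S$ is the required clique. If some $H_i$ has such a clique, it also works in $H$, by (R).

Otherwise $S$ is a triangle, so neither $H_i$ is $W$, and both are planar. If some $H_i-S$ is disconnected, then $H-S$ has at least three components. If both are connected, then $S$ bounds a face in each $H_i$, so $H$ is planar. This proves (W).

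The next lemma is a version of a known separation property of $K_{3,3}$ in $K_5$-minor-free graphs; compare [8].

**Lemma 3.** *Let $H$ be $K_5$-minor-free, and let $x$ be a vertex with distinct neighbours $t_1,t_2,t_3$. Let $X,Y$ be disjoint, adjacent, connected sets, each avoiding and dominating $\{x,t_1,t_2,t_3\}$. Then there are $u\in X$ and $v\in Y$ such that $t_1,t_2,t_3$ lie in three different components of $H-\{x,u,v\}$.*

*Proof.* Use induction on $|V(H)|$. Adding edges only strengthens the conclusion, so assume that $H$ is edge-maximal without a $K_5$-minor.

The six sets $X,Y,\{x\},\{t_1\},\{t_2\},\{t_3\}$ give a $Q_6$-minor, so $H$ is not planar. Also $H\neq W$, since $Q_6$ has 12 edges and every proper minor of $W$ has fewer. Take a clique $S$ as in (W).

Suppose that some component $K$ of $H-S$ contains none of the six sets entirely. By (R), the hypotheses hold in $H-K$ with $X\setminus K$ and $Y\setminus K$. Induction gives $u$ and $v$, and by (R) they also work in $H$.

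Otherwise every component contains one of the six sets. Sets in different components are non-adjacent, whereas each of $X,Y,\{x\}$ is adjacent to all the other five. So every component contains some $t_i$. As $S$ separates two of the $t_i$, it contains $x$ and meets both $X$ and $Y$. Thus $S=\{x,u,v\}$ with $u\in X$ and $v\in Y$. By (W) there are at least three components, and each contains some $t_i$. ∎

### 3.2. Five colours for a guarded forest

Call a set $F\subseteq V(H)$ *guarded* if, for every component $T$ of $H[F]$, there are disjoint, adjacent, connected sets $X,Y\subseteq V(H)\setminus F$ that each dominate $T$. We call them the *guards* of $T$. If $H$ is $K_5$-minor-free, then $H[F]$ is a forest.

**Lemma 4.** *Let $F$ be a guarded set in a $K_5$-minor-free graph $H$. Then $H$ has a proper 5-colouring such that:*

1. *every vertex of $F$ has a witness;*
2. *every non-isolated vertex of $H[F]$ has a witness in $F$.*

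*Moreover, any one leaf $\ell$ of $H[F]$ may be prescribed to be a witness of its neighbour in $F$.*

*Proof.* Use induction on $|V(H)|$.

*Case 1: every component of $H[F]$ is a path.* Give colour 5 to every third vertex of each path, as in Section 2. Each uncoloured vertex of $F$ then has a witness in $F$.

For each coloured vertex $s$, choose an uncoloured neighbour $a(s)$. Take $\ell$ if it is a neighbour of $s$, otherwise a neighbour in $F$ if there is one, and otherwise a neighbour in a guard. Contract every $s$ into $a(s)$ and apply (4CT). As before, $a(s)$ becomes a witness of $s$.

If $r$ is the neighbour of $\ell$ in $F$, then exactly one of $\ell,r$ has colour 5. In either case $\ell$ is a witness of $r$.

*Case 2: some $x\in F$ has three neighbours $t_1,t_2,t_3$ in $F$.* Let $X,Y$ be the guards of its component. Take $S=\{x,u,v\}$ from Lemma 3, and let $C_i$ be the component of $H-S$ containing $t_i$. Each $C_i$ dominates $S$: it contains a neighbour of $x$, and a path from $t_i$ to another $t_j$ through $X$ (or $Y$) must leave $C_i$ at $u$ (or $v$).

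We may assume that $S$ is a triangle. To see this, add the missing edges. For each component $C$ of $H-S$, the new graph on $C\cup S$ is a minor of the old $H$: contract two of the $C_i$ other than $C$ into $u$ and $v$, respectively. Pasting these graphs along $S$ creates no $K_5$-minor. Moreover, $H[F]$ is unchanged, and $x$ is the only vertex of $F$ that can gain neighbours. By property 2, $x$ will have a witness among its original neighbours.

Choose $C\in\{C_1,C_2,C_3\}$ not containing $\ell$. Define two smaller graphs:

- $H_1=H-C$, with $F_1=F\setminus C$;
- $H_2$ is $H[C\cup S]$ together with a new vertex $\ell'$ adjacent to $x,u,v$, with $F_2=(F\cap C)\cup\{x,\ell'\}$.

Both are minors of $H$, since $\ell'$ can be obtained by contracting another $C_i$.

Each $F_i$ is guarded in $H_i$. Indeed, if a component of $H[F]$ meets $H_i$, then so do both of its guards. For the component containing $x$, they contain $u$ and $v$. Any other component avoids $S$, so all its neighbours lie in $H_i$. By (R), the restricted guards are still guards. The new vertex $\ell'$ is adjacent to $u\in X$ and $v\in Y$.

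By induction, colour $H_1$ with $\ell$ prescribed, and colour $H_2$ with $\ell'$ prescribed. Let $w\in F_1$ be a witness of $x$ in $H_1$, taking $w=\ell$ if $\ell$ is adjacent to $x$. Then $x,u,v,w$ have four different colours in $H_1$, and $x,u,v,\ell'$ have four different colours in $H_2$. Permute the colours of $H_2$ so that these two lists agree. Discard $\ell'$ and combine the colourings.

The result is a proper colouring of $H$. No neighbour of $x$ in $C$ has the colour of $w$, so $w$ is still a witness of $x$. Every other vertex of $F$ has the same neighbourhood in $H$ as in the graph $H_i$ containing it, and keeps its witnesses. ∎

### 3.3. Proof of Theorem 2

Assume that $G$ is connected and has at least two vertices. Choose $D$ and $X$ as in Section 2, and give $D$ colour 1.

Make the same choice inside each component $B$ of $G-X$. This gives a set $D_B$ whose closed neighbourhoods in $B$ partition a connected set $Y_B$ that dominates $B-Y_B$. Give every $D_B$ colour 2, and put
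$$F=V(G)\setminus\Bigl(X\cup\bigcup_B Y_B\Bigr).$$
The partial colouring is proper. Every uncoloured vertex outside $F$ has a witness, and no vertex of $F$ has a coloured neighbour.

Contract each coloured vertex $s$ into an uncoloured neighbour $a(s)$ in its own set $X$ or $Y_B$. Such a neighbour exists unless $B=\{s\}$, in which case take $a(s)\in X\setminus D$.

The resulting minor $H$ is $K_5$-minor-free, and the neighbourhoods of the vertices of $F$ are unchanged. A component of $H[F]$ lying in $B$ has guards $X\setminus D$ and $Y_B\setminus D_B$. Colour $H$ with $3,\dots,7$ by Lemma 4.

This gives a proper 7-colouring of $G$ that preserves the earlier witnesses. The vertices of $F$ have witnesses by Lemma 4, and each contracted vertex $s$ has the witness $a(s)$. ∎
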